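\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\Af}{\mathfrak A_5}

\title[Threefolds with canonical map of maximal degree]{Threefolds isogenous to a product with canonical map of maximal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Threefolds of general type, canonical map, finite group actions}
\subjclass[2020]{14J30, 14L30, 14E05}

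\begin{document}

\begin{abstract}
We construct a nine-dimensional family of smooth minimal threefolds whose canonical map has degree 128 onto the Segre threefold, and a four-dimensional family with canonical map of degree 240 onto $\PP^3$. Among threefolds isogenous to a product, 128 is the maximum for canonical images of degree at least 3, and 240 is the maximum overall. For arbitrary Gorenstein minimal threefolds we prove the bound 128 apart from one explicit possible exception, and the sharp bound 72 for every $p_g\geq 25$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a complex projective variety of general type whose canonical map $\varphi$ is generically finite. We write $W$ for the image of $\varphi$ and call $d=\deg\varphi$ the \emph{canonical degree} of $X$. A curve has $d\le 2$. A surface has $d\leq 36$ by Beauville \cite{Bea79}, and this value is reached by \'etale covers of fake projective planes (\cite{LY21}, \cite{Rit22}).

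For threefolds $d$ is unbounded in general, but it is bounded if $X$ is Gorenstein minimal: Hacon \cite{Hac04} obtained $d\le 576$, and Du and Gao \cite{DG16} obtained $d\le 360$. The bound drops as the canonical image grows. Cai \cite{Cai08} proved $d\le 72$ for $p_g>105411$, and Du and Hu \cite{DH26} recently extended this to $p_g>243$.

As for examples, the highest published value that we know is 96. It is due to Frapporti and Glei\ss ner \cite{FG20}, who found a two-dimensional family for which $W$ is a quadric. Their threefolds are \emph{isogenous to a product}, that is, quotients of a product of three curves of genus at least 2 by a free action of a finite group, which may permute the factors. (The degree of the \emph{image} $W$ for this class is studied in \cite{AFG25}.)

We show that 96 can be exceeded even when $W$ is larger than a quadric, and we determine the maximal canonical degree in this class.

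\begin{thmA}
Let $X$ be a threefold isogenous to a product, with generically finite canonical map.
\begin{enumerate}
\item If $\deg W\geq 3$, then $d\le 128$. Equality holds on a nine-dimensional family with $p_g=6$, for which $W$ is the Segre threefold $\PP^2\times\PP^1\subset \PP^5$.
\item In all cases $d\le 240$. Equality holds on a four-dimensional family.
\end{enumerate}
\end{thmA}

The condition $\deg W\ge 3$ says that $W$ is neither $\PP^3$ nor a quadric, and it holds whenever $p_g\geq 6$. Under this condition the first family is close to optimal among all Gorenstein minimal threefolds.

\begin{thmB}
Let $X$ be a Gorenstein minimal threefold of general type, with generically finite canonical map.
\begin{enumerate}
\item If $\deg W\geq 3$, then $d\le 128$, with the following possible exception: $p_g(X)=6$ and $d=4\delta\le 144$, where $X$ is fibred isotrivially over a curve of genus $3$, and the general fibre $F$ has $p_g(F)=3$, canonical degree $\delta\geq 33$, and an automorphism acting on $H^0(K_F)$ by a scalar different from $1$.
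\item If $p_g(X)\geq 25$, or if $q(X)\geq 6$, then $d\le 72$. The value $72$ occurs for every $p_g\geq 25$ and for every $q\geq 6$.
\end{enumerate}
\end{thmB}

Some questions remain open. We do not know whether a surface $F$ as in Theorem B(1) exists; by Remark \ref{converse}, the bound 128 holds without exception if and only if there is none. For $W=\PP^3$ we determine the maximum only among threefolds isogenous to a product. For quadrics the maximum in that class lies between 96 and 144, and we do not determine it.

Both families are obtained by twisting the product of a surface and a curve by an \'etale cover of the curve, a device which appears in \cite{CH06}. The first surface is a symmetric instance of the construction of Glei\ss ner, Pignatelli and Rito \cite{GPR22} of surfaces with canonical degree 32. Its quotient by the symmetry is a semi-isogenous mixed surface in the sense of \cite{CF18}. The second is an \'etale cover of one of the surfaces with $p_g=0$ classified in \cite{BCG08}, and we control its canonical system by means of the Wiman--Edge pencil. As in \cite{DH26}, the proof of Theorem B starts from the Miyaoka--Yau inequality and from Xiao's idea \cite{Xia86} of studying the subsheaf of $f_*\omega_X$ generated by global sections. The additional ingredients are Lemmas \ref{count} and \ref{slope}.

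Section \ref{construction} contains the two constructions, and Section \ref{canonical} describes their canonical maps. In Section \ref{bounds} we prove the upper bounds and conclude.

\section{The constructions}\label{construction}

If $X=(C_1\times C_2\times C_3)/G$ is isogenous to a product, then $X$ is smooth, $K_X$ is ample, $H^0(K_X)$ is the space of $G$-invariant 3-forms on the product, and
\begin{equation}\label{volume}
K_X^3=48\chi(\omega_X)=\frac 6{|G|}\prod_{i=1}^3\bigl(2g(C_i)-2\bigr).
\end{equation}
Since $X$ has finitely many \'etale covers of degree $|G|$, it determines the curves up to finitely many choices. We may therefore count moduli on the curves.

\subsection{The first family}
Let $\FF_4=\{0,1,\epsilon,\epsilon^2\}$ and choose six distinct complex numbers $a_\alpha,b_\alpha$, indexed by $\alpha\in\FF_4^*$. Put
\[
P_\alpha=\prod_{\gamma\neq\alpha}(\tau-a_\gamma),\qquad Q_\alpha=\prod_{\gamma\neq\alpha}(\tau-b_\gamma),
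\]
and let $C$ be the smooth curve whose function field is generated over $\CC(\tau)$ by the square roots of these six polynomials. It is a Galois cover of $\PP^1$ with group $H\cong(\ZZ_2)^4$, branched at the six chosen points, so $g(C)=9$.

We identify the character group of $H$ with $\FF_4^2$ in such a way that $\sqrt{P_\alpha}$ and $\sqrt{Q_\beta}$ have characters $(\alpha,0)$ and $(0,\beta)$. The elements of $H$ with fixed points on $C$ are then those which annihilate one of the two coordinate axes. The nine forms
\[
x_{\alpha\beta}=\frac{d\tau}{\sqrt{P_\alpha Q_\beta}},\qquad \alpha,\beta\in \FF_4^*,
\]
are pulled back from elliptic curves. They have distinct characters $(\alpha,\beta)$, so they are a basis of $H^0(K_C)$. The form $x_{\alpha\beta}$ vanishes exactly over $a_\alpha$ and $b_\beta$.

Consider the $\FF_4$-linear involution
\[
\theta(\alpha,\beta)=\bigl(\alpha+\epsilon(\alpha+\beta),\ \beta+\epsilon(\alpha+\beta)\bigr).
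\]
Among the five lines of $\FF_4^2$ through the origin, it fixes the diagonal pointwise, and it exchanges the two axes with the two remaining lines. Let $\theta^\vee$ be the dual involution of $H$. We let $h\in H$ act on $C\times C$ as $(h,\theta^\vee h)$, and set $S=(C\times C)/H$.

\begin{lemma}\label{surface}
The action is free and $K_S^2=32$. A basis of $H^0(K_S)$ is given by
\[
s_\alpha=\mathrm{pr}_1^*x_{\alpha\alpha}\wedge \mathrm{pr}_2^*x_{\alpha\alpha},\qquad \alpha\in\FF_4^*.
\]
The exchange of the factors induces an involution $\sigma$ of $S$, and $\sigma^*s_\alpha=-s_\alpha$ for all $\alpha$.
\end{lemma}

\begin{proof}
If $h$ and $\theta^\vee h$ both have fixed points, then $h$ annihilates two distinct lines, so it is trivial. Hence the action is free and $K_S^2=2\cdot 16^2/16$. The product of $x_{\alpha\beta}$ and $x_{\alpha'\beta'}$ is invariant if and only if $(\alpha,\beta)=\theta(\alpha',\beta')$. Neither vector lies on an axis, so this happens exactly when they are equal and lie on the diagonal. Finally, the exchange normalizes the action because $\theta^2=\mathrm{id}$, and it changes the sign of each $s_\alpha$.
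\end{proof}

For general quadratic forms $f_0,f_1,f_2$ in $v=(v_0,v_1,v_2)$, the equations
\[
w_0^2=f_0(v),\qquad w_0w_1=f_1(v),\qquad w_1^2=f_2(v)
\]
define a smooth canonical curve $D\subset\PP^4$ of genus 5. It misses $\{v=0\}$ and $\{w=0\}$, so the involution $\iota(v:w)=(v:-w)$ is free. The quotient is the plane quartic $f_0f_2=f_1^2$. As this has genus 3, the invariant forms on $D$ are spanned by the $v_i$, and the anti-invariant ones by $w_0,w_1$. We define
\[
X_1=(S\times D)/\langle(\sigma,\iota)\rangle .
\]
This is the quotient of $C\times C\times D$ by a free action of a group of order 32, and $K_{X_1}^3=384$. The curve $C$ has 3 moduli. The curve $D$ has 6, by the classical fact that every smooth plane quartic has an equation $f_0f_2=f_1^2$. So $X_1$ moves in a nine-dimensional family.

\subsection{The second family}
We need the Chevalley--Weil formula in the following form. Let $C'\to B$ be a Galois cover of curves with group $G$, and let $\rho$ be a representation of $G$. Over each branch point choose a generator $g$ of a stabilizer, acting on a local coordinate by $e^{2\pi i/\ell}$, where $\ell$ is its order. Write the eigenvalues of $\rho(g)$ as $e^{2\pi i a/\ell}$ with \emph{exponents} $1\le a\le \ell$. Let $c(\rho)$ be the sum of the numbers $1-a/\ell$ over all branch points and all eigenvalues. Then the holomorphic $\rho$-valued 1-forms $\xi$ which are \emph{equivariant}, i.e.\ $g^*\xi=\rho(g)\xi$ for all $g\in G$, are the sections of a vector bundle on $B$ of degree
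\begin{equation}\label{CW}
(2g(B)-2)\dim\rho+c(\rho).
\end{equation}
If $B=\PP^1$ and $\rho$ has no invariants, the space of global sections has dimension $c(\rho)-\dim\rho$.

Now let $G=\Af\times\ZZ_5$ and $\zeta=e^{2\pi i/5}$. The permutations
\[
h_0=(13)(24),\qquad h_1=(12345),\qquad h_2=(12354)
\]
generate $\Af$ and satisfy $h_0h_1h_2=1$, and $h_1,h_2$ are not conjugate in $\Af$. Let $U,U'$ be the irreducible three-dimensional representations of $\Af$. We label them so that on $U$ the eigenvalues of $h_1$ are $1,\zeta^{\pm1}$ and those of $h_2$ are $1,\zeta^{\pm2}$. On $U'$ the roles are reversed. Both carry an invariant symmetric form $\langle\ ,\ \rangle$ and an equivariant cross product.

\smallskip\noindent\emph{The curve $C_1$.}
This is the $G$-cover of $\PP^1$ with three branch points and local monodromies $(h_0,0)$, $g_1=(h_1,1)$ and $g_2=(h_2,-1)$. It has genus 16. Let $p_1,p_2\in C_1$ be points where $g_1,g_2$ act on a local coordinate by $\zeta$. Their orbits have 60 points each, and all other orbits have 150 or 300 points.

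Let $U_k$ be $U$ for $k=1,2$ and $U'$ for $k=3,4$, with $1\in\ZZ_5$ acting by $\zeta^k$. The exponents are
\[
\begin{array}{c|cccc}
 &U_1&U_2&U_3&U_4\\ \hline
g_1&1,2,5&1,2,3&1,3,5&1,2,4\\
g_2&1,2,4&1,3,5&1,2,3&1,2,5
\end{array}
\]
The involution contributes 1 to $c(U_k)$, so $c(U_k)=4$. Hence there is, up to a scalar, a unique nonzero equivariant $U_k$-valued form $\xi_k$ on $C_1$. The components of $\xi_1,\dots,\xi_4$ span 12 dimensions of $H^0(K_{C_1})$. The other 4 come from the genus 4 curve $C_1/\ZZ_5$. They contain no $\Af$-invariant form, so they give the irreducible four-dimensional representation of $\Af$.

\smallskip\noindent\emph{The curve $C_2$.}
We use the following classical facts, for which we refer to \cite{DFL18}. The quintic del Pezzo surface $Z$ has an $\Af$-equivariant anticanonical embedding in $\PP(U\oplus U')$, where it is cut out by quadrics. Write $(y,y')$ for the coordinates, with $y\in U$ and $y'\in U'$. The quadrics $\langle y,y\rangle$ and $\langle y',y'\rangle$ cut out on $Z$ the \emph{Wiman--Edge pencil}, whose base locus is a single orbit of 20 points. A general member $\Gamma$ is a smooth canonical curve of genus 6, and its moduli vary in the pencil. The cover $\Gamma\to\Gamma/\Af\cong\PP^1$ has branching indices $(2,2,2,3)$.

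Let $C_2$ be the normalized pull-back of this cover along the $(\ZZ_2)^2$-cover $\PP^1\to\PP^1$ branched at the three points of index 2. It is connected because $\Af$ is simple, and it is \'etale of degree 4 over $\Gamma$, so it has genus 21. The cover $C_2\to C_2/\Af\cong \PP^1$ has indices $(3,3,3,3)$. By the Chevalley--Weil formula, $U$ and $U'$ occur once in $H^0(K_{C_2})$, and the four-dimensional representation does not occur. The equivariant forms with values in $U$ and $U'$ are thus the pull-backs of $y$ and $y'$. We let $\ZZ_5$ act trivially on $C_2$.

\smallskip\noindent\emph{The curve $C_3$.}
This is a connected \'etale $\ZZ_5$-cover of a curve of genus 2, with $\Af$ acting trivially. It has genus 6. For $k=1,\dots,4$, the $\zeta^{-k}$-eigenspace of $H^0(K_{C_3})$ is spanned by one form $z_k$.

\smallskip
We define $X_2=(C_1\times C_2\times C_3)/G$.

\begin{lemma}\label{sections}
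The action is free and $K_{X_2}^3=240$. A basis of $H^0(K_{X_2})$ is $s_1z_1,\dots,s_4z_4$, where
\[
s_1=\langle\xi_1,y\rangle,\quad s_2=\langle\xi_2,y\rangle,\quad s_3=\langle\xi_3,y'\rangle,\quad s_4=\langle\xi_4,y'\rangle .
\]
\end{lemma}

\begin{proof}
An element with fixed points on $C_3$ and on $C_2$ lies in $\Af$ and has order 1 or 3. No element of order 3 has a fixed point on $C_1$, so the action is free. By \eqref{volume}, $K_{X_2}^3=6\cdot30\cdot40\cdot10/300$. The basis follows from K\"unneth's formula and the decompositions above.
\end{proof}

\section{The canonical maps}\label{canonical}

\begin{theorem}\label{deg128}
The system $|K_{X_1}|$ is base point free and defines a map of degree $128$ onto the Segre threefold $\PP^2\times\PP^1\subset\PP^5$.
\end{theorem}

\begin{proof}
At a point of $C$ at most one of the three forms $x_{\alpha\alpha}$ vanishes. So at a point of $S$ at most two of the $s_\alpha$ vanish, and they define a finite morphism $S\to\PP^2$ of degree $K_S^2=32$. The forms $w_0,w_1$ have no common zero, and define a map $D\to\PP^1$ of degree 8. By Lemma \ref{surface}, $H^0(K_{X_1})$ is spanned by the six products $s_\alpha w_j$. The canonical map is therefore induced by $S\times D\to\PP^2\times\PP^1$, and has degree $32\cdot 8/2$.
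\end{proof}

For $X_2$ we need some geometry of $Z$. An element $h\in \Af$ of order 5 acts on the root lattice $K_Z^\perp\cong A_4$ as a Coxeter element, hence without invariants. So the class of an $h$-invariant curve is a multiple of $K_Z$, and its degree is divisible by 5.

\begin{lemma}\label{delpezzo}
The surface $Z$ misses $\PP(U)$ and $\PP(U')$, so the projection $\pi\colon Z\to\PP(U)$ is finite and flat of degree $5$. Let $h\in\Af$ have order $5$, and let $a\in U$, $a'\in U'$ be eigenvectors of $h$ with $ha\neq a$. Then $\langle a',y'\rangle$ has no zero on $\pi^{-1}[a]$. The same holds with $U$ and $U'$ exchanged.
\end{lemma}

\begin{proof}
The set $Z\cap\PP(U)$ is an $\Af$-invariant intersection of conics. It contains no curve, since its one-dimensional part would be invariant of degree at most 2. So it has at most 4 points. These are fixed by $\Af$, so there are none. The same applies to $U'$.

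The fibre $\pi^{-1}[a]$ is the section of $Z$ by $\Pi=\PP(\CC a\oplus U')\cong\PP^3$. It spans $\Pi$, by the Koszul resolution and $H^1(\cO_Z(-1))=0$. The eigenvalues of $h$ on $\CC a\oplus U'$ are distinct, so its fixed points in $\Pi$ lie in $\PP(U)\cup\PP(U')$ and are not on $Z$. The fibre has length 5, hence it is a reduced orbit of $h$. If the $h$-invariant plane $\langle a',y'\rangle=0$ of $\Pi$ contained one of its points, it would contain all five. This is impossible, as they span $\Pi$.
\end{proof}

\begin{lemma}\label{disjoint}
There is a three-dimensional family of curves $C_3$ on which no two of the forms $z_1,\dots,z_4$ have a common zero.
\end{lemma}

\begin{proof}
The condition is open in the three-dimensional family of \'etale $\ZZ_5$-covers of genus 2 curves, so one example suffices. Take $\Gamma$ with the free action of $\langle h_1\rangle$. The $z_k$ are then the four linear forms on $\PP^5$ which are eigenvectors with eigenvalue different from 1.

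As $Z$ is rational, $h_1$ has a fixed point on it. This point is not in $\PP(U)\cup\PP(U')$, so it belongs to the eigenvalue 1, and all the $z_k$ vanish there. For $j\neq k$ the scheme $Z\cap\{z_j=z_k=0\}$ is finite: its one-dimensional part would have degree divisible by 5, and the two hyperplane sections would coincide. So this scheme has length 5, is invariant, and contains a fixed point. It therefore consists of fixed points, none of which lies on $\Gamma$.
\end{proof}

\begin{proposition}\label{triple}
For general $\Gamma$, no three of $s_1,\dots,s_4$ have a common zero on $C_1\times\Gamma$.
\end{proposition}

\begin{proof}
We regard the $s_k$ as sections of $K_{C_1}\boxtimes\cO_Z(1)$ on $C_1\times Z$. Every triple of indices contains $\{1,2\}$ or $\{3,4\}$. We treat the triples $\{1,2,k\}$ with $k\in\{3,4\}$. For the others, exchange $U$ with $U'$, $p_1$ with $p_2$, and each index $j$ with $5-j$.

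The zero set of $\xi_j$ is $G$-invariant and has at most 30 points, so it is empty. By equivariance, $\xi_j(p_i)$ is an eigenvector of $g_i$ on $U_j$ with eigenvalue $\zeta$. Consider the $U$-valued quadratic differential $\psi=\xi_1\times\xi_2$.
\begin{itemize}
\item At $p_1$, the vectors $\xi_1,\xi_2$ have $h_1$-eigenvalues $1,\zeta^{-1}$. So $\psi(p_1)$ is nonzero and has eigenvalue $\zeta^{-1}$.
\item At $p_2$, they have $h_2$-eigenvalues $\zeta^2,\zeta^3$. So $\psi(p_2)$ is a nonzero vector fixed by $h_2$, and in particular is not isotropic.
\end{itemize}
Thus $\langle\psi,\psi\rangle$ is a nonzero section of $4K_{C_1}$. Its divisor is $G$-invariant, has degree 120 and misses $p_2$, so it is supported on the orbit of $p_1$. It follows that $\psi$ vanishes nowhere. Moreover, whenever $\psi(p)$ is isotropic, the point $[\psi(p)]$ is fixed by an element of order 5 of $\Af$.

The locus $T=\{s_1=s_2=0\}\subset C_1\times Z$ is now the fibre product of $[\psi]\colon C_1\to\PP(U)$ and $\pi$. It is finite and flat over $C_1$, so each of its components is a curve meeting the fibre over $p_1$. On that fibre $s_k$ has no zero, by Lemma \ref{delpezzo} with $a=\psi(p_1)$ and $a'=\xi_k(p_1)$. Hence $T\cap\{s_k=0\}$ is finite.

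It remains to see that the image of $T$ in $Z$ contains no base point $o$ of the pencil, for then a general $\Gamma$ avoids the image of this finite set. The point $\pi(o)$ is isotropic and is fixed by an element of order 3. If $\pi(o)=[\psi(p)]$, it is also fixed by an element of order 5. These two elements generate $\Af$, which contradicts the irreducibility of $U$.
\end{proof}

\begin{theorem}\label{deg240}
There is a four-dimensional family of threefolds $X_2$ whose canonical system is base point free and defines a map of degree $240$ onto $\PP^3$.
\end{theorem}

\begin{proof}
Choose $\Gamma$ as in Proposition \ref{triple} and $C_3$ as in Lemma \ref{disjoint}; this gives $1+3$ moduli. At any point of $C_1\times C_2\times C_3$, at most two of the $s_k$ and at most one of the $z_k$ vanish. So the four sections of Lemma \ref{sections} have no common zero. As $K_{X_2}$ is ample, they define a finite morphism to $\PP^3$ of degree $K_{X_2}^3=240$.
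\end{proof}

\section{The upper bounds}\label{bounds}

In this section $X$ is a Gorenstein minimal threefold of general type: it has terminal singularities and $K_X$ is Cartier, nef and big. We assume that $\varphi$ is generically finite, and write $p=p_g(X)$, $q=q(X)$, $q_2=h^2(\cO_X)$ and $\chi=\chi(\omega_X)=p-q_2+q-1$.

We have $K_X\cdot c_2(X)=24\chi$ by \cite[Corollary 10.3]{Rei87}, and $3K_X^3\le 8K_X\cdot c_2(X)$ by \cite[Theorem 1.1]{GKPT19}. Hence, as in \cite{DH26},
\begin{equation}\label{MY}
d\,(p-3)\le d\deg W\le K_X^3\le 64\chi .
\end{equation}
By \cite[Proposition 2.1]{CH06}, $\chi\le p$ if the Albanese image has dimension at least 2. The same is clear if $q\le 1$. So we have the following alternative:
\begin{equation}\label{CH}
\text{either $\chi\le p$, or $X$ is fibred over a curve of genus $q\ge 2$ and $\chi\le p+q-1$.}
\end{equation}

Let $f\colon X\to B$ be any fibration over a curve of genus $t+1\geq 2$. Its general fibre $F$ is a smooth minimal surface of general type. Put
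\[
r=p_g(F),\qquad E=f_*\omega_X,\qquad V=E\otimes\omega_B^{-1},\qquad v=\deg V,\qquad u=p-rt .
\]
The bundle $V$ is nef by \cite{Fuj78}, and Riemann--Roch gives $u=v+h^1(E)$. In particular $0\le v\le u$.

Let $E'\subset E$ be the subsheaf generated by global sections, and let $n\le r$ be its rank. The surface $\Sigma=\varphi(F)$ spans a $\PP^{n-1}$, so $n\geq 3$ and $m:=\deg\Sigma\geq n-2$. Let $\delta$ be the degree of $F\dashrightarrow\Sigma$. Let $Y\subset B\times W$ be the closure of the image of $(f,\varphi)$, and let $e$ be the degree of $Y\to W$. Using the Bogomolov--Miyaoka--Yau inequality on $F$, we get
\begin{equation}\label{delta}
d=e\delta,\qquad \delta(n-2)\le\delta m\le K_F^2\le 9(r+1).
\end{equation}

\begin{lemma}\label{count}
We have $e(p-n)\le\deg E'\le v+2nt$. In particular
\begin{equation}\label{star}
e(rt-n)+(e-1)u\le 2nt .
\end{equation}
\end{lemma}

\begin{proof}
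Since $V$ is nef, the quotient of $E$ by the saturation of $E'$ has degree at least $2t(r-n)$. As $\deg E=v+2rt$, this gives the upper bound.

Let $N$ be the kernel of $H^0(E)\otimes\cO_B\to E'$. For general $x\in B$, its fibre $N_x$ is the space of linear forms vanishing on $\Sigma_x=\varphi(f^{-1}(x))$, and has dimension $p-n$. Choose $p-n$ general points of $W$. The $i$-th point lies on $\Sigma_x$ for $e$ distinct general points $x$, which form a divisor $D_i$ on $B$. Evaluation at the chosen points thus gives a map $N\to\bigoplus_i\cO_B(-D_i)$ of bundles of the same rank. It is injective on a general fibre because $W$ is non-degenerate. Hence $-\deg E'=\deg N\le -e(p-n)$.

Finally, \eqref{star} follows from $p=rt+u$ and $v\le u$.
\end{proof}

\begin{lemma}\label{slope}
We have $d\deg W-6t\delta m\le K_{X/B}^3\le 96v$.
\end{lemma}

\begin{proof}
The divisor $L=K_{X/B}$ is nef by \cite[Theorem 1.4]{Ohn92}. We use the same letter for its pull-backs. On a smooth model where the moving part $M$ of $|K_X|$ is free, we have $M\le L+f^*K_B$. Siu's inequality for a difference of nef divisors (\cite[\S2.2]{Laz04}) gives
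\[
L^3\geq\operatorname{vol}(M-f^*K_B)\geq M^3-3M^2\cdot f^*K_B=d\deg W-6t\delta m .
\]

For the second inequality, let $X'\to X$ be a resolution which is an isomorphism over the smooth locus. The singularities of $X$ are isolated, so the exceptional divisors do not contribute to intersection numbers involving $L$. The saturation of $f^*\omega_B$ in $\Omega^1_{X'}$ is $f^*\omega_B(R)$, with $R$ effective and vertical. Let $\cG$ be the quotient, a torsion free sheaf of rank 2. Then
\[
c_1(\cG)^2L=(L-R)^2L,\qquad c_2(X')L=c_2(\cG)L+2tK_F^2+L^2R-LR^2 .
\]
Put $\chi_f=\chi-t\chi(\cO_F)$. By Noether's formula on $F$,
\[
c_2(X')L=24\chi-2t\,c_2(F)=24\chi_f+2tK_F^2 .
\]

The restriction $\cG|_F=\Omega^1_F$ is $K_F$-semistable by a theorem of Enoki (see \cite[Theorem 7.1]{GKPT19}). So $\cG$ is semistable with respect to the pair of nef divisors $(F,L)$, whose product is numerically nonzero. Bogomolov's inequality for such a pair (\cite[Theorem 3.2]{Lan04}) reads $4c_2(\cG)L\geq c_1(\cG)^2L$. Therefore
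\[
96\chi_f\geq L^3+2L^2R-3LR^2\geq L^3 .
\]
Here $LR^2\le0$ follows from Zariski's lemma on a general very ample surface, since $L$ is a limit of ample classes. Lastly, the Leray spectral sequence gives $\chi_f=v-\deg R^1f_*\omega_{X/B}$, and the last sheaf is a nef vector bundle by \cite{Kol86}. So $\chi_f\le v$.
\end{proof}

\begin{lemma}\label{flat}
If $v=0$, then $f$ is isotrivial. Moreover $V$ is the flat bundle associated with a representation of $\pi_1(B)$ on $H^0(K_F)$ whose image is contained in the image of $\operatorname{Aut}(F)$.
\end{lemma}

\begin{proof}
If the birational class of the fibres varied, some $f_*\omega_{X/B}^{\otimes k}$ would be big by \cite{Kol87}. Then $jK_{X/B}-F$ would be effective for some $j>0$, and $jK_{X/B}^3\geq K_F^2>0$, against Lemma \ref{slope}. So the general fibres, being minimal surfaces, are isomorphic.

Hence $X$ is birational over $B$ to $(F\times C')/G$, for a subgroup $G\subset\operatorname{Aut}(F)$ and a $G$-cover $C'\to B$. Quotient singularities are rational, so $E$ is the bundle of equivariant forms on $C'$ with values in $\rho=H^0(K_F)$. By \eqref{CW}, $c(\rho)=v=0$. Thus all stabilizers of points of $C'$ act trivially on $\rho$. The cover $C'/\ker\rho\to B$ is then \'etale, and $V$ is the associated flat bundle.
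\end{proof}

\begin{proposition}\label{genus3}
Assume $t\geq2$. If $p\geq 13$ or $t\geq 4$, then $d\le72$. If $d>108$, then $(p,t,r)=(6,2,3)$, the fibration is isotrivial, $d$ is four times the canonical degree of $F$, and some automorphism of $F$ acts on $H^0(K_F)$ by a scalar different from $1$.
\end{proposition}

\begin{proof}
By \eqref{star}, $e\le 2nt/(rt-n)\le 4n/(2r-n)$. We distinguish four cases.

\underline{Case $n\geq4$, $r\geq5$.} By \eqref{delta},
\[
d\le\frac{36\,n(r+1)}{(n-2)(2r-n)}\le72 .
\]
Indeed $2(n-2)(2r-n)-n(r+1)$ is concave in $n$, and takes the non-negative values $4(r-5)$ at $n=4$ and $r(r-5)$ at $n=r$.

\underline{Case $n=r=4$.} Here $\delta\le22$ and $e\le4$. If $e\le 3$, then $d\le66$. If $e=4$, then $d\le88$, and \eqref{star} forces $t=2$ and $p=8$.

\underline{Case $n=3$, $r\geq4$.} Here $e\le12/(2r-3)$, so $r\le7$. If $e=1$, then $d\le9(r+1)\le72$. Otherwise $e=2$, $r=4$ and $d\le90$. Then \eqref{star} gives $2t+u\le6$, so $t\le3$ and $p\le12$.

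\underline{Case $n=r=3$.} Here $\delta\le36$ is the canonical degree of $F$, and $e\le4$. If $e\le2$, then $d\le72$. If $e\geq3$, then \eqref{star} gives $3t+2u\le9$, so $t\le3$ and $p\le9$. If $e=4$, it gives $t=2$ and $u=0$.

\smallskip
This proves the first assertion. It also shows that $d>108$ implies $(p,t,r,e)=(6,2,3,4)$ and $v=h^1(E)=0$. In that case Lemma \ref{count} gives $\deg E'=12=\deg E$, so $E$ is globally generated. The morphism $\PP(E)\to W$ has degree $e=4$, hence $\deg W=3$. So $W\subset\PP^5$ is a rational normal scroll, the image of $\PP(\bigoplus_{i=1}^3\cO_{\PP^1}(a_i))$ with $a_i\geq0$ and $\sum a_i=3$.

The planes $\Sigma_x$ cover $W$. They are its rulings, because on a general hyperplane section of $W$ the only covering family of lines is the ruling. Thus $E$ is the pull-back of $\bigoplus\cO_{\PP^1}(a_i)$ by a map $B\to\PP^1$ of degree 4. Since $V$ is nef, $4a_i\geq4$, so all the $a_i$ equal 1 and $V\cong\eta^{\oplus3}$ for a line bundle $\eta$.

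The representation in Lemma \ref{flat} has finite image, so its commutant is $H^0(\mathcal End\,V)$. This has dimension 9, hence the representation is scalar. It is non-trivial because $h^0(V^\vee)=h^1(E)=0$.
\end{proof}

We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem A]
In the second case of \eqref{CH} we have $3(q-1)\le rt\le p$. So in both cases $\chi\le p+\lfloor p/3\rfloor$, and \eqref{volume} gives
\[
d\deg W\le48\,(p+\lfloor p/3\rfloor).
\]
For $p=4$ this says $d\le240$. For $p=5$ it gives $d\le144$ if $W$ is a quadric, and $d\le96$ otherwise. For $p\geq6$ it gives $d\le64p/(p-3)\le128$. The families are those of Theorems \ref{deg128} and \ref{deg240}.
\end{proof}

\begin{proof}[Proof of Theorem B]
(1) We have $\deg W\geq\max\{3,p-3\}$. If $\chi\le p$, then \eqref{MY} gives $d\le128$. By \eqref{CH} and Proposition \ref{genus3}, we may therefore assume that there is a fibration with $t=1$ and that $\chi\le p+1$. Then \eqref{MY} still gives $d\le128$, unless $p=6$ and $\deg W=3$. In this last case $v\le u=6-r$.

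If $r=6$, Lemma \ref{slope} and \eqref{delta} give $3d\le6\cdot63$, so $d\le126$. If $r\le5$ and $n\le4$, the inequality $e(6-n)\le6-r+2n$ of Lemma \ref{count}, together with \eqref{delta}, gives
\[
\begin{array}{c|ccccc}
(n,r)&(3,3)&(3,4)&(3,5)&(4,4)&(4,5)\\ \hline
e\le&3&2&2&5&4\\
\delta\le&36&45&54&22&27
\end{array}
\]
and so $d\le110$. If $n=r=5$, then $\Sigma$ spans a hyperplane and lies in $W$, so $m=3$ and $\delta\le18$. For $e\le7$ we get $d\le126$. For $e\geq8$, Lemma \ref{slope} gives $3d\le96+18\delta\le96+\frac94d$, that is, $d\le128$.

\smallskip
(2) Suppose that $p\geq25$ and $d\geq73$. Since $64p/(p-3)<73$, \eqref{MY} shows that $\chi>p$. By \eqref{CH} and Proposition \ref{genus3}, there is a fibration with $t=1$, and $\chi=p+1$. Now \eqref{MY} gives $d\le75$ and $p\le31$. By Lemma \ref{slope} and \eqref{delta},
\[
73(p-3)\le96u+54(r+1)=54p+42u+54,
\]
so $u\geq5$. Lemma \ref{count} yields $e\le(u+2r)/u=2p/u-1<12$. As $e$ divides 73, 74 or 75, we have $e\in\{1,2,3,5\}$.

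If $e=1$, then $W$ dominates $B$, so it is not rational and hence not of minimal degree. Then $d\le64(p+1)/(p-2)<73$. In the other cases \eqref{star} gives $er\le(e+2)n-5(e-1)$. For $e=2,3,5$ this bounds $r+1$ by $2n-2$, $(5n-7)/3$ and $(7n-15)/5$ respectively. By \eqref{delta} and $n\geq 3$, the degree $\delta$ is then at most $36$, $24$ and $12$ respectively. In every case $d\le72$, a contradiction.

Next suppose that $q\geq6$. By Proposition \ref{genus3} we may assume that $X$ has no fibration over a curve of genus at least 5. We work with holomorphic forms on a resolution. If there is no fibration over a curve of genus at least 2, the Castelnuovo--de Franchis theorem gives $q_2\geq2q-3$. If there is one over a curve $B$ of genus $b\in\{2,3,4\}$, choose $q-b$ one-forms which are linearly independent on $F$. Their wedge products with a basis of $H^0(K_B)$ are linearly independent, so $q_2\geq b(q-b)$. In all cases $q_2\geq q+2$. Hence $\chi\le p-3$, and $d\le64$ by \eqref{MY}.

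It remains to give examples. Let $S_0$ be the regular surface of \cite{Rit22} with $p_g=3$ and canonical degree 36. Its product with a hyperelliptic curve $B$ of genus $b$ has $q=b$ and $d=72$; this example is well known (\cite{FG20}, \cite{DH26}). To reach every $p_g$ we twist it.

The surface $S_0$ is an \'etale Galois cover of degree 4 of a fake projective plane, so it has a free involution. The quotient has $\chi(\cO)=2$, hence the invariant part of $H^0(K_{S_0})$ has dimension 1. Let $x,x'$ be distinct Weierstrass points of $B$, and let $\Lambda$ be one of the divisors $x-x'$, $x$, $2x$. Let $B'\to B$ be the double cover defined by $\Lambda$ and a reduced divisor in $|2\Lambda|$ (empty in the first case). The threefold $(S_0\times B')/\ZZ_2$ is smooth with ample canonical class, and
\[
E=\omega_B\oplus\omega_B(\Lambda)^{\oplus2},\qquad p_g=3b-2,\ \ 3b,\ \ 3b+2\ \text{ respectively.}
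\]
For $b\geq3$, the moving parts of $|K_B|$ and $|K_B+\Lambda|$ are pull-backs of complete linear systems on $\PP^1$ by the hyperelliptic map. So $e=2$ and $\delta=36$. These values of $p_g$ include all integers $\geq25$.
\end{proof}

\begin{remark}\label{converse}
Suppose that $F$ is a minimal surface with $p_g=3$ and canonical degree $\delta$, having an automorphism of order $\ell$ which acts on $H^0(K_F)$ by a scalar different from 1. Let $B'\to B$ be a connected \'etale $\ZZ_\ell$-cover of a general curve of genus 3. The threefold $(F\times B')/\ZZ_\ell$ is smooth and minimal, and its space of 3-forms is $H^0(K_F)\otimes H^0(K_B+\eta)$ for a nonzero torsion class $\eta$.

The pencil $|K_B+\eta|$ is free unless $\eta$ is a difference of two points. That would give a map $B\to\PP^1$ totally ramified at both, and by Hurwitz's formula such curves depend on at most 5 parameters. So the canonical map has degree $4\delta$ onto the Segre threefold.

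Consequently, the maximal canonical degree of a Gorenstein minimal threefold with $\deg W\geq3$ is exactly $4\delta_*$, where $\delta_*$ is the largest canonical degree of such a surface $F$. The surface $S$ of Lemma \ref{surface} and Beauville's bound give $32\le\delta_*\le36$.
\end{remark}

\begin{thebibliography}{GKPT19}

\bibitem[AFG25]{AFG25} M. Alessandro, D. Frapporti, C. Glei\ss ner, \emph{Pluricanonical geometry of varieties isogenous to a product and abelian covers}, arXiv:2512.21294.

\bibitem[BCG08]{BCG08} I. Bauer, F. Catanese, F. Grunewald, \emph{The classification of surfaces with $p_g=q=0$ isogenous to a product of curves}, Pure Appl. Math. Q. 4 (2008).

\bibitem[Bea79]{Bea79} A. Beauville, \emph{L'application canonique pour les surfaces de type g\'en\'eral}, Invent. Math. 55 (1979).

\bibitem[Cai08]{Cai08} J.-X. Cai, \emph{Degree of the canonical map of a Gorenstein 3-fold of general type}, Proc. Amer. Math. Soc. 136 (2008).

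\bibitem[CF18]{CF18} N. Cancian, D. Frapporti, \emph{On semi-isogenous mixed surfaces}, Math. Nachr. 291 (2018).

\bibitem[CH06]{CH06} M. Chen, C. D. Hacon, \emph{On the geography of Gorenstein minimal 3-folds of general type}, Asian J. Math. 10 (2006).

\bibitem[DFL18]{DFL18} I. Dolgachev, B. Farb, E. Looijenga, \emph{Geometry of the Wiman--Edge pencil, I: algebro-geometric aspects}, Eur. J. Math. 4 (2018).

\bibitem[DG16]{DG16} R. Du, Y. Gao, \emph{On the canonical degrees of Gorenstein threefolds of general type}, Geom. Dedicata 185 (2016).

\bibitem[DH26]{DH26} J. Du, Y. Hu, \emph{On the canonical degree of a Gorenstein minimal threefold of general type}, arXiv:2606.31170.

\bibitem[FG20]{FG20} D. Frapporti, C. Glei\ss ner, \emph{A family of threefolds of general type with canonical map of high degree}, Taiwanese J. Math. 24 (2020); arXiv:1902.03133.

\bibitem[Fuj78]{Fuj78} T. Fujita, \emph{On K\"ahler fiber spaces over curves}, J. Math. Soc. Japan 30 (1978).

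\bibitem[GKPT19]{GKPT19} D. Greb, S. Kebekus, T. Peternell, B. Taji, \emph{The Miyaoka--Yau inequality and uniformisation of canonical models}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).

\bibitem[GPR22]{GPR22} C. Glei\ss ner, R. Pignatelli, C. Rito, \emph{New surfaces with canonical map of high degree}, Comm. Anal. Geom. 30 (2022).

\bibitem[Hac04]{Hac04} C. D. Hacon, \emph{On the degree of the canonical maps of 3-folds}, Proc. Japan Acad. Ser. A 80 (2004).

\bibitem[Kol86]{Kol86} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves I, II}, Ann. of Math. 123 and 124 (1986).

\bibitem[Kol87]{Kol87} J. Koll\'ar, \emph{Subadditivity of the Kodaira dimension: fibers of general type}, Adv. Stud. Pure Math. 10 (1987).

\bibitem[Lan04]{Lan04} A. Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004).

\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

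\bibitem[LY21]{LY21} C.-J. Lai, S.-K. Yeung, \emph{Examples of surfaces with canonical map of maximal degree}, Taiwanese J. Math. 25 (2021).

\bibitem[Ohn92]{Ohn92} K. Ohno, \emph{Some inequalities for minimal fibrations of surfaces of general type over curves}, J. Math. Soc. Japan 44 (1992).

\bibitem[Rei87]{Rei87} M. Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. 46 (1987).

\bibitem[Rit22]{Rit22} C. Rito, \emph{Surfaces with canonical map of maximum degree}, J. Algebraic Geom. 31 (2022).

\bibitem[Xia86]{Xia86} G. Xiao, \emph{Algebraic surfaces with high canonical degree}, Math. Ann. 274 (1986).

\end{thebibliography}

\end{document}
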